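\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\cL{\mathscr L}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Expansion of power sums of Hecke eigenvalues]
{Asymptotic expansion of power sums of Hecke eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every real $r>0$ we obtain an asymptotic expansion of $\sum_{n\le x}|\lambda_f(n)|^{2r}$ with relative error $(\log x)^{-2r-1+o(1)}$, together with a version that is uniform in the newform $f$ and valid in short intervals. Given a zero-free half-plane for $\zeta(s)$, we show that for all but finitely many non-integral $r$ no smaller remainder follows from the holomorphy and the convexity bound of the symmetric power $L$-functions. As an application, we find a second term for the sum of the Hecke eigenvalues of a given sign.
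\end{abstract}
\maketitle

\section{Introduction}

We write ${\rm H}_k^*(N)$ for the set of normalized newforms
$$
f(z)=\sum_{n\ge1}\lambda_f(n)n^{(k-1)/2}e^{2\pi inz}
$$
of even weight $k\ge2$ on $\Gamma_0(N)$, where $N$ is squarefree. The function $\lambda_f$ is real and multiplicative. By Deligne \cite{De74}, there are angles $\vartheta_p\in[0,\pi]$ such that
\begin{equation}\label{Del}
\lambda_f(p^\nu)=\frac{\sin(\nu+1)\vartheta_p}{\sin\vartheta_p}\quad(p\nmid N),
\qquad |\lambda_f(p^\nu)|\le\nu+1\quad(\text{all }p).
\end{equation}
Our objects are, for real $r>0$ and $s=\sigma+it$ with $\sigma>1$,
$$
S_f^*(x;r):=\sum_{n\le x}|\lambda_f(n)|^{2r},
\qquad
F_r(s):=\sum_{n\ge1}|\lambda_f(n)|^{2r}n^{-s}.
$$

Rankin \cite{Ra85} estimated $S_f^*(x;r)$ by trapping $|\lambda_f(p)|^{2r}$ between two quadratic polynomials in $\lambda_f(p)^2$. Using quartic polynomials, Wu (\cite{Wu}, Theorem 1) obtained bounds of the shape $x(\log x)^{\rho_r^\pm}$, the upper one being essentially due to Tenenbaum \cite{Te07}. At $r=\frac12$ the two exponents are $-0.2113$ and $-0.1185$.

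The gap was closed by the proof of the Sato--Tate conjecture \cite{BGHT}. Combined with Wirsing's theorem \cite{Wi}, it gives
\begin{equation}\label{ST}
S_f^*(x;r)\sim C_r(f)x(\log x)^{\theta_r},
\qquad
\theta_r:=\frac{\Gamma(2r+1)}{\Gamma(r+1)\Gamma(r+2)}-1;
\end{equation}
see Tang \& Wu \cite{TW} for $r=\frac12$. The question is now the size of the remainder.

Newton \& Thorne \cite{NT} proved that all symmetric powers of $f$ are cuspidal automorphic. Consequently (see Subsection \ref{zeros}), for every $m\ge1$ the product
$$
L_N(s,{\rm sym}^mf):=\prod_{p\nmid N}\prod_{0\le j\le m}\big(1-e^{i(m-2j)\vartheta_p}p^{-s}\big)^{-1}
$$
continues holomorphically to $\sigma>\frac9{10}$ and satisfies there
\begin{equation}\label{H}
\log|L_N(s,{\rm sym}^mf)|\le c_0\,m\log\big(kNm(2+|t|)\big)
\end{equation}
with an absolute constant $c_0$. When $r$ is an integer, only finitely many $m$ occur in $F_r(s)$, and one saves a power of $x$ as in Lau, L\"u \& Wu \cite{LLW}. For any other $r$ every even $m$ occurs, and the remainder depends on uniformity in $m$.

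The best uniformity that we know of in the literature is Thorner's (\cite{Th}, Proposition 2.1). It covers $m\le(\log x)^{1/2-\varepsilon}$ and gives the Sato--Tate law with error $(\log x)^{-1/2+\varepsilon}$. Granville \& Koukoulopoulos \cite{GK} and de la Bret\`eche \& Tenenbaum \cite{BT} showed how to pass from estimates of this kind to mean values over the integers. Mangerel \cite{Ma} used Thorner's theorem to treat $|\lambda_f(n)|^{2r}$ in almost all short intervals.

Our main result is the following expansion. Let $\iota_r:=1$ if $2r$ is an integer and $\iota_r:=0$ otherwise, and put
$$
\mathscr E_r(x,Q):=\bigg(\frac{\log(Q\log x)}{\log x}\bigg)^{2r+1}
\bigg(\log\frac{\log x}{\log Q}\bigg)^{\iota_r}.
$$

\begin{theorem}\label{thm1}
For every $r>0$ there is a constant $c=c(r)\ge3$ with the following property. Let $f\in{\rm H}_k^*(N)$, $0<h\le x$ and $Q:=kNx/h$. If $x\ge Q^c$, then
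\begin{multline}\label{main}
S_f^*(x;r)-S_f^*(x-h;r)\\
=C_r(f)\,h(\log x)^{\theta_r}
\bigg\{1+\sum_{1\le j<2r+1}\frac{a_j}{(\log x)^j}+O\big(\mathscr E_r(x,Q)\big)\bigg\}.
\end{multline}
Here $C_r(f)>0$, the $a_j$ depend only on $f$, $r$ and $h/x$, and $a_j\ll(\log Q)^j$. The implied constants depend only on $r$.
\end{theorem}

The case $h=x$ is an expansion of $S_f^*(x;r)$ itself. To describe the coefficients, let $\delta:=h/x$. We shall see that
\begin{equation}\label{coef}
z^{\theta_r+1}F_r(1+z)\frac{1-(1-\delta)^{1+z}}{\delta(1+z)}
=\sum_{0\le j<2r+1}b_jz^j+o(z^{\lceil2r\rceil})\qquad(z\to0+),
\end{equation}
and that $C_r(f)=b_0/\Gamma(\theta_r+1)$ and $a_j=\theta_r(\theta_r-1)\cdots(\theta_r-j+1)b_j/b_0$.

The table shows, up to $\varepsilon$, the power of $\log x$ saved for fixed $f$. The first two rows are what our later steps would give if they started from Thorner's results. Neither reaches the term $a_1/\log x$ when $r\le\frac12$.
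$$
\begin{array}{|l|c|c|c|c|c|}
\hline
 & r=1/4 & r=1/2 & r=3/2 & r=5/2 & \text{general }r\\ \hline
\text{from \cite{Th}, Theorem 1.1} & 0.5 & 0.5 & 0.5 & 0.5 & 1/2\\ \hline
\text{from \cite{Th}, Proposition 2.1} & 0.75 & 1 & 2 & 3 & r+1/2\\ \hline
\text{Theorem \ref{thm1}} & 1.5 & 2 & 4 & 6 & 2r+1\\ \hline
\end{array}
$$

One expects \eqref{main} to continue to all orders. We do not prove this. Our second result shows that it cannot be deduced from \eqref{Del} and \eqref{H}, which are the only properties of $f$ used for Theorem \ref{thm1}. These properties do not even allow the power of $\log\log x$ to be lowered.

\begin{theorem}\label{thm2}
Assume that $\zeta(s)\ne0$ for $\sigma>\frac78$. There are angles $\vartheta_p\in[0,\pi]$, one for each prime, with the following properties.

{\rm(i)} Their symmetric power Euler products of all orders $m\ge1$ are holomorphic for $\sigma>\frac9{10}$ and satisfy \eqref{H} with $k=2$, $N=1$ and some $c_0$ independent of $m$.

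{\rm(ii)} Let $\lambda$ be the multiplicative function attached to them by \eqref{Del}. If $r>0$ is not an integer and $2r-\theta_r\notin\{0,1,2,\dots\}$, then no polynomial $P$ satisfies
$$
\sum_{n\le x}|\lambda(n)|^{2r}
=x(\log x)^{\theta_r}\big\{P(1/\log x)+o\big(\mathscr E_r(x,2)\big)\big\}
\qquad(x\to\infty).
$$
\end{theorem}

The function $2r-\theta_r$ is analytic for $r>-\frac12$ and tends to $-\infty$, so the last condition excludes finitely many $r$. It does not exclude $r=\frac12$. The assumption on $\zeta(s)$ is a result of the recent preprint \cite{OA}. It is not used for Theorem \ref{thm1} or for the corollary below.

As an application, we record a uniform form of \eqref{ST} and evaluate the first moment over the eigenvalues of each sign. For the latter, \cite{Wu} gives the lower bound $x(\log x)^{\rho_{1/2}^-}$.

\begin{corollary}\label{cor}
For $r>0$, $f\in{\rm H}_k^*(N)$ and $x\ge(kN)^{c(r)}$, we have
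$$
S_f^*(x;r)=C_r(f)x(\log x)^{\theta_r}\bigg\{1+O_r\bigg(\frac{\log(kN)}{\log x}\bigg)\bigg\}.
$$
Moreover there is a constant $a_1(f)$ such that, for either sign and large $x$,
$$
\sum_{\substack{n\le x\\ \lambda_f(n)\gtrless0}}|\lambda_f(n)|
=\frac{C_{1/2}(f)\,x}{2(\log x)^{1-8/(3\pi)}}
\bigg\{1+\frac{a_1(f)}{\log x}+O_f\bigg(\frac{(\log\log x)^3}{(\log x)^2}\bigg)\bigg\}.
$$
\end{corollary}

\section{Rankin's method in unbounded degree}

Like Rankin and Wu, we compare $|\lambda_f(p)|^{2r}$ with polynomials, but ours have degree about $\log p/\log\log p$. This requires two things. The first is a zero-free region of width about $1/(m\log m)$ for the $m$th symmetric power, in place of the width $1/(m^2\log m)$ in \cite{Th}. We obtain it from positive polynomials concentrated near $\vartheta=0$, an idea whose qualitative form is in Deligne (\cite{De80}, \S2). The second is a log-free density estimate for all these $L$-functions together. Here we follow Gallagher's use of Tur\'an's method \cite{Ga}, which was applied to symmetric powers in \cite{LT,Th}. The sieve bound needed in that method is replaced by an induction on the degree.

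In Subsections \ref{poly}--\ref{induction} all constants are absolute.

\subsection{Construction of the polynomials}\label{poly}

For $m\ge0$ let
$$
\chi_m(\vartheta):=\sum_{|j|\le m}e^{2ij\vartheta}=\frac{\sin(2m+1)\vartheta}{\sin\vartheta}.
$$
These functions are orthonormal for $d\mu:=\frac2\pi\sin^2\vartheta\,d\vartheta$ on $[0,\pi]$. By a \emph{polynomial of degree $<M$} we mean a linear combination $P=\sum_{m<M}[P]_m\chi_m$, and $\|P\|$ is its norm in $L^2(\mu)$. We call $P$ \emph{positive} if all its values and all its coefficients $[P]_m$ are nonnegative. Since
\begin{equation}\label{CG}
\chi_i\chi_j=\sum_{|i-j|\le m\le i+j}\chi_m,
\end{equation}
nonnegativity of the coefficients is preserved by products. For integers $\ell,X\ge1$, the polynomials
$$
\Phi_\ell:=\Big(\frac{\sin\ell\vartheta}{\sin\vartheta}\Big)^2=\sum_{m<\ell}\chi_m,
\qquad
W_X:=14\sum_{\substack{\ell=2^i\le X\\ i\ge0}}\ell^{-3}\Phi_\ell^2
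$$
are therefore positive, and $W_X$ has degree at most $2X-2$.

\begin{lemma}\label{W}
With $Y:=\min(X,1/|\sin\vartheta|)$, we have $Y\le W_X(\vartheta)\ll Y$.
\end{lemma}

\begin{proof}
We may suppose $0\le\vartheta\le\pi/2$. Let $\ell$ be the power of $2$ with $\ell\le Y<2\ell$. Then $\ell\vartheta\le\pi/2$, so $\Phi_\ell\ge(2\ell/\pi)^2$ and $W_X\ge14(2/\pi)^4\ell>Y$. The upper bound follows on summing $\ell^{-3}\Phi_\ell^2\le\ell^{-3}\min(\ell,Y)^4$ over the powers of $2$ up to $X$.
\end{proof}

In particular $|\chi_m|\le W_{2m+1}$, and
\begin{equation}\label{W0}
[\Phi_\ell W_X]_0\ll\int_0^\pi\frac{\sin^2\ell\vartheta}{\sin\vartheta}\,d\vartheta\ll\log(2\ell).
\end{equation}

\begin{lemma}\label{R}
For every $m\ge1$ there is a positive polynomial $R$ of degree $O(m)$ with $[R]_0=1$, $[R]_m\ge\frac52$ and $R(0)\ll m$.
\end{lemma}

\begin{proof}
The polynomial $P:=\Phi_\ell(W_{2m+1}+\chi_m)$ is positive and $P(0)\ll\ell^2m$. We have $1\le[P]_0\ll\log(2\ell)$ by \eqref{W0}. Since $\chi_m^2=\Phi_{2m+1}$,
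$$
[P]_m\ge\int\Phi_\ell\chi_m^2\,d\mu=\min(\ell,2m+1).
$$
Hence, if $\ell=\ell_0$ is a large absolute constant, $R:=P/[P]_0$ is suitable for all $m\ge\ell_0$.

For the finitely many $m<\ell_0$, take $\ell:=6(m+1)$ and $R:=\Phi_\ell^2/\ell$, so that $[R]_0=1$. Using \eqref{CG} only for $m\le i\le\ell-2$ and $|j-i|\le1$, we find $[R]_m\ge3(\ell-m-1)/\ell=\frac52$.
\end{proof}

\subsection{The $L$-functions associated to $\chi_m$}\label{zeros}

We first justify \eqref{H}. By \cite{NT}, $L(s,{\rm sym}^mf)$ is entire of finite order and satisfies the standard functional equation. Its conductor is $N^m$, and it has $m+1$ gamma factors $\Gamma_{\mathbb R}(s+\mu_j)$ with $0\le\mu_j\le mk$ (see \cite{CM,Th}). It is bounded by $\zeta(\frac32)^{m+1}$ for $\sigma\ge\frac32$, hence by $\{O(kNm|s+2|)\}^{m+1}$ on $\sigma=-\frac12$. The Phragm\'en--Lindel\"of principle gives the latter bound in between. Removing the Euler factors $(1\pm p^{-m/2-s})^{-1}$ at $p\mid N$ costs a bounded factor for $\sigma>\frac9{10}$.

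Let $\Lambda_N(n)$ be the von Mangoldt function restricted to $(n,N)=1$, and let $\vartheta_{p^\nu}:=\nu\vartheta_p$. Put $L_m(s):=L_N(s,{\rm sym}^{2m}f)$ and
$$
D_m(s):=-\frac{L_m'}{L_m}(s)=\sum_n\frac{\Lambda_N(n)\chi_m(\vartheta_n)}{n^s}\qquad(\sigma>1).
$$
Zeros $\rho=\beta+i\gamma$ are counted with multiplicity, and all satisfy $\beta\le1$.

For $m\ge1$ and real $t$, let $Z_m(t)$ consist of the zeros of $L_m$ within $\frac1{20}$ of $1.01+it$. At this point $|L_m|\ge\zeta(1.01)^{-2m-1}$. We apply Jensen's inequality and Landau's lemma (\cite{Ti}, \S3.9, Lemma $\alpha$) in the concentric disc of radius $\frac1{10}$. By \eqref{H},
\begin{equation}\label{Landau}
|Z_m(t)|+\bigg|D_m(s)+\sum_{\rho\in Z_m(t)}\frac1{s-\rho}\bigg|
\ll m\log\big(kNm(2+|t|)\big)
\end{equation}
for all $s$ with $|s-1-it|\le\frac1{100}$.

From now on $M\ge1$ is an integer, and
$$
T\ge\max(kN,M),\qquad\cL:=M\log T.
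$$

\begin{lemma}\label{zfr}
Let $1\le m\le M$, $|t|\le T^7$ and $0<\eta\le\frac1{100}$. Then
\begin{gather}
\sum_n\frac{\Lambda_N(n)|\chi_m(\vartheta_n)|}{n^{1+\eta}}\ll\frac1\eta+\cL,\label{abs}\\
\sum_{\rho\in Z_m(t)}\frac{\eta^2}{|1+\eta+it-\rho|^2}\ll1+\eta\cL.\label{local}
\end{gather}
Moreover there is $c_1>0$ such that $L_m(\sigma+it)\ne0$ for $\sigma\ge1-c_1/\cL$.
\end{lemma}

\begin{proof}
Let $s=1+\eta+it$. We have $|D_0(s)|\le1/\eta$, and $\re(s-\rho)^{-1}\ge\eta|s-\rho|^{-2}$ for every zero. So \eqref{Landau} shows that every positive polynomial $P$ of degree $O(M)$ with $P(0)\ll M$ satisfies
\begin{equation}\label{pos}
\re\sum_n\frac{\Lambda_N(n)P(\vartheta_n)}{n^s}
\le\frac{[P]_0}\eta-[P]_m\sum_{\rho\in Z_m(t)}\re\frac1{s-\rho}+O(\cL).
\end{equation}
Taking $P=W_{2m+1}$ and $t=0$ gives \eqref{abs}. This bounds $D_m(s)$ for every $t$, and \eqref{local} follows from the real part of \eqref{Landau}.

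Suppose $L_m(\beta+it)=0$ with $1-\beta\le c_1/\cL$, and take $\eta:=10c_1/\cL$. We add \eqref{pos} at the heights $0$ and $t$, with $P=R$ from Lemma \ref{R}:
$$
0\le\sum_n\frac{\Lambda_N(n)R(\vartheta_n)}{n^{1+\eta}}\{1+\cos(t\log n)\}
\le\frac2\eta-\frac{2.5}{1.1\,\eta}+O(\cL).
$$
This is impossible if $c_1$ is small enough.
\end{proof}

\subsection{Induction on the degree}\label{induction}

Let $\tau(v):=T\max(0,1-T|v|)$. For $|\re z|\le1$,
\begin{equation}\label{tau}
\widetilde\tau(z):=\int\tau(v)e^{vz}\,dv=\bigg(\frac{\sinh(z/2T)}{z/2T}\bigg)^2\ll\min(1,T^2|z|^{-2}).
\end{equation}
For a function $P$ of the angle and real $u$, define
$$
\langle P\rangle_u:=\sum_n\frac{\Lambda_N(n)}nP(\vartheta_n)\tau(\log n-u).
$$
By the Brun--Titchmarsh inequality, $\langle1\rangle_u\ll1$ for $u\ge3\log T$. We shall bound each of the quantities
$$
E_M(u):=\sum_{1\le m<M}|\langle\chi_m\rangle_u|,
\qquad
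B_M(u):=\sup_{\deg P<M,\ \|P\|=1}\langle|P|\rangle_u
$$
in terms of the other.

\begin{lemma}\label{B}
For $u\ge3\log T$, we have $B_{2M}(u)\le4B_M(u)$ and $B_M(u)\ll1+E_{4M}(u)$.
\end{lemma}

\begin{proof}
For $0\le j<M$ we have $\chi_{M+j}=\chi_{M-1-j}+2\cos(2M\vartheta)\chi_j$. Thus a polynomial of degree $<2M$ and norm $1$ equals $P_1+2\cos(2M\vartheta)P_2$, where $P_1,P_2$ have degree $<M$, $\|P_1\|\le\sqrt2$ and $\|P_2\|\le1$. This proves the first inequality.

Now let $\deg P<M$ and $\|P\|=1$, and put
$$
R:=W_M\{1+(\sin^2\vartheta+M^{-2})|P|^2\}.
$$
This polynomial has degree $<4M$. Lemma \ref{W} gives $R\ge W_M+|P|^2/W_M\ge|P|$, and also $W_M|\sin\vartheta|\ll1$. By the Cauchy--Schwarz inequality, $\int_0^\pi|P|^2d\vartheta\le\sum_{m<M}\int_0^\pi\chi_m^2\,d\vartheta=\pi M^2$. Hence, for every $m$,
$$
|[R]_m|\le\int_0^\pi R\sin\vartheta\,d\vartheta\ll1.
$$
Therefore $\langle|P|\rangle_u\le\langle R\rangle_u\ll1+E_{4M}(u)$.
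\end{proof}

\begin{lemma}\label{density}
Let $B\ge1$, and suppose that $B_M(u)\le B$ for all $u\ge3\cL$. For $|t_0|\le T^6$ and $0<\eta\le\frac1{200}$, the number $\mathscr N$ of zeros of $\prod_{1\le m<M}L_m$ with $\beta\ge1-\eta$ and $|\gamma-t_0|\le T$ satisfies
$$
\mathscr N\ll B^2e^{c_2\eta\cL},
$$
where $c_2$ is an absolute constant.
\end{lemma}

\begin{proof}
By \eqref{Landau}, $\mathscr N\ll MT\cL\ll e^{3\cL}$. In view of this and of monotonicity in $\eta$, we may suppose $1/\cL\le\eta\le1/60000$. Let $K:=\lceil c'\eta\cL\rceil$, where $c'$ is a large constant.

Tur\'an's second main theorem (\cite{Mo}, Chapter 5) implies the following. Given at most $K$ complex numbers $z_i$, there is $j$ with $K\le j<2K$ and
$$
\Big|\sum_iz_i^{j+1}\Big|\ge(16e)^{-K}\max_i|z_i|^{j+1}.
$$
Suppose that $L_m$ has a zero counted by $\mathscr N$ with $|\gamma-t|\le\eta$. Put $s:=1+\eta+it$ and $z_\rho:=\eta/(s-\rho)$ for $\rho\in Z_m(t)$. Then $\max|z_\rho|\ge\frac13$, and $\sum|z_\rho|^2\ll\eta\cL$ by \eqref{local}. So at most $K$ zeros have $|z_\rho|\ge\frac1{300}$, and for some $j\in[K,2K)$ their sum $\sum z_\rho^{j+1}$ has modulus at least $150^{-j-1}$. The other zeros contribute $O(300^{-j}\eta\cL)$.

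Let $\pi_j(v):=e^{-v}v^j/j!$. We differentiate the function in \eqref{Landau} $j$ times, using Cauchy's inequality with radius $\frac1{200}$, and obtain
$$
\eta\sum_n\frac{\Lambda_N(n)\chi_m(\vartheta_n)}{n^{1+it}}\pi_j(\eta\log n)
=-\sum_{\rho\in Z_m(t)}z_\rho^{j+1}+O(300^{-j}\eta\cL).
$$
By \eqref{abs}, the terms with $\log n\le4\cL$ contribute $\ll\eta\cL(4e\eta\cL/j)^j\le300^{-j}\eta\cL$. Let $S_{m,j}(t)$ be the rest of the left-hand side. For large $c'$ we conclude that $|S_{m,j}(t)|\ge\frac12\,150^{-2K}$.

By \eqref{local}, a given pair $(m,t)$ arises from $O(\eta\cL)$ zeros. Integrating over $t$, we get
\begin{equation}\label{detect}
\eta\mathscr N\ll\eta\cL\,150^{4K}\sum_{K\le j<2K}\ \sum_{1\le m<M}\int_{|t-t_0|\le2T}|S_{m,j}(t)|^2\,dt.
\end{equation}
Since $\widetilde\tau(it)\gg1$ for $|t|\le2T$, Plancherel's formula bounds the sum over $m$ by a constant times
$$
\int\sum_{1\le m<M}\bigg|\sum_{\log n>4\cL}\frac{\Lambda_N(n)\chi_m(\vartheta_n)}{n^{1+it_0}}\,
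\eta\pi_j(\eta\log n)\,\tau(\log n-u)\bigg|^2du.
$$
The integrand vanishes for $u<3\cL$. By duality in $\ell^2$ it is at most
$$
B_M(u)^2\max_{|v-u|\le1/T}\eta^2\pi_j(\eta v)^2\ll B^24^j\eta^2e^{-\eta u},
$$
because $\pi_j(v)\le2^je^{-v/2}$. The integral is thus $O(B^24^j\eta)$, and \eqref{detect} gives the lemma.
\end{proof}

\begin{lemma}\label{E}
Under the hypothesis of Lemma \ref{density}, there is an absolute constant $c_3$ such that
$$
E_M(u)\ll B^2e^{-c_1u/(2\cL)}+T^{-1}\qquad(u\ge c_3\cL).
$$
\end{lemma}

\begin{proof}
For $1\le m<M$,
$$
\langle\chi_m\rangle_u=\frac1{2\pi i}\int_{(1+1/200)}D_m(s)\,\widetilde\tau(s-1)e^{u(s-1)}\,ds.
$$
Consider the part of the strip $|\sigma-1|\le\frac1{200}$ between the heights $t$ and $t+1$. By \eqref{Landau}, both the number of zeros of $L_m$ there and the area integral of $|D_m|$ are $O(m\log(T(2+|t|)))$. By averaging, we can therefore move the line of integration to some $\sigma_m\in[1-\frac1{200},1-\frac1{400}]$ in such a way that
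$$
\langle\chi_m\rangle_u=-\sum_{\beta>\sigma_m}\widetilde\tau(\rho-1)e^{u(\rho-1)}+O(T\cL e^{-u/400}).
$$
Now sum over $m$ and note that $M\cL\le T^3$. The error terms contribute $O(1/T)$ if $c_3\ge2000$. By \eqref{tau}, so do the zeros with $|\gamma|>T^6$.

We group the other zeros into the ranges $|\gamma-\ell T|\le T$, with integers $|\ell|\le T^5+1$ and with the two extreme centres moved to $\pm T^6$. In such a range $\widetilde\tau(\rho-1)\ll(1+\ell^2)^{-1}$. If $c_3\ge2c_2$, Lemmas \ref{zfr} and \ref{density} give in each range
$$
\sum_\rho e^{-u(1-\beta)}\ll B^2u\int_{c_1/\cL}^\infty e^{-u\eta+c_2\eta\cL}\,d\eta\ll B^2e^{-c_1u/(2\cL)}.
$$
Summing over $\ell$ completes the proof.
\end{proof}

We can now remove the hypothesis on $B_M$.

\begin{lemma}\label{PNT}
There are absolute constants $C\ge4$ and $T_0$ such that, if $T\ge\max(T_0,kN)$ and $M\le T$ is a power of $2$, then
$$
E_M(u)\ll\exp\Big(-\frac{c_1u}{2M\log T}\Big)+\frac1T\qquad(u\ge CM\log T).
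$$
\end{lemma}

\begin{proof}
Let $C\ge c_3$ be a large power of $2$. We show by induction on $M$ that $E_M(u)\le1$ for $u\ge CM\log T$. The implied constants in this argument do not depend on $C$. The case $M=1$ is trivial.

Let $u\ge3\cL$. If $M\ge4C$, the induction hypothesis gives $E_{M/C}(u)\le1$, and Lemma \ref{B} yields
$$
B_M(u)\le(4C)^2B_{M/(4C)}(u)\ll C^2.
$$
If $M<4C$, the same lemma gives $B_M(u)\le M^2\langle1\rangle_u\ll C^2$. Thus Lemma \ref{E} applies with $B\ll C^2$, and
$$
E_M(u)\ll C^4e^{-c_1u/(2\cL)}+T^{-1}\qquad(u\ge C\cL).
$$
If $C$ and $T_0$ are large enough, this implies $E_M(u)\le1$. The induction is complete, and the last display is the required estimate.
\end{proof}

\subsection{Choice of the degree and mean value at the primes}

Henceforth constants may depend on $r$. We put
$$
A:=2r+1,\qquad\kappa:=\theta_r+1,\qquad g(n):=|\lambda_f(n)|^{2r}.
$$
We also fix a smooth non-increasing function $\phi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and write $\psi:=-\phi'$.

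The function $q(\vartheta):=|2\cos\vartheta|^{2r}$ has the classical Fourier series $\sum_{j\in\mathbb Z}\alpha_je^{2ij\vartheta}$, where
$$
\alpha_j=\frac{\Gamma(2r+1)}{\Gamma(r+1+j)\Gamma(r+1-j)}.
$$
Thus $\alpha_0-\alpha_1=\kappa$. For $j>r$ the reflection formula gives
\begin{equation}\label{alpha}
(-1)^j\alpha_j=-\frac{\Gamma(2r+1)\sin\pi r}\pi\cdot\frac{\Gamma(j-r)}{\Gamma(j+r+1)}.
\end{equation}
The $\ell$th difference of this sequence is $O(j^{-A-\ell})$ for $\ell=0,1,2$.

\begin{lemma}\label{approx}
The polynomial $q_M:=\sum_j\phi(|j|/M)\alpha_je^{2ij\vartheta}$ has degree $<2M$. It satisfies $[q_M]_0=\kappa$, $[q_M]_m\ll m^{-A}$ for $m\ge1$, and
$$
q(\vartheta)-q_M(\vartheta)\ll M^{-A-1}\min(M,1/|\cos\vartheta|)^2.
$$
\end{lemma}

\begin{proof}
We have $[q_M]_m=\phi(m/M)\alpha_m-\phi((m+1)/M)\alpha_{m+1}$, which gives the assertions on the coefficients. By \eqref{alpha}, the sequence $(-1)^j\alpha_j\{1-\phi(|j|/M)\}$ has $\ell^1$-norm $O(M^{1-A})$, and its second difference has $\ell^1$-norm $O(M^{-1-A})$. The first norm bounds $q-q_M$. The second bounds $(1+e^{2i\vartheta})^2(q-q_M)$.
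\end{proof}

\begin{lemma}\label{primes}
Let $Q\ge kN$ and $y\ge c\log Q$, where $c=c(r)$ is large enough, and put
$$
\varepsilon(y):=\big(y^{-1}\log(Qy)\big)^A.
$$
If $V$ is a function of bounded variation on $\mathbb R$ supported in $[y,2y]$, then
$$
\sum_p\frac{g(p)\log p}pV(\log p)=\kappa\int V
+O\bigg(\varepsilon(y)\Big\{\int|V|+\frac{\operatorname{Var}V}Q\Big\}\bigg).
$$
\end{lemma}

\begin{proof}
Take $T:=(Qy)^{A+1}$. For large $c$ we have $T\ge T_0$ and $y\ge4C\log T$. Let $M$ be the largest power of $2$ with $4CM\log T\le y$. Then $4M\le T$ and $M^{-A}\ll\varepsilon(y)$.

Let $u\in[y,2y]$. By Lemmas \ref{PNT} and \ref{approx},
$$
\langle q_M-\kappa\rangle_u\ll\sum_{\ell=2^i\le M}\ell^{-A}E_{2\ell}(u)
\ll\Big(\frac{\log T}u\Big)^A+\frac1T\ll\varepsilon(y).
$$
The polynomial $R(\vartheta):=W_M(\vartheta+\pi/2)^2$ has degree $<4M$. By Lemma \ref{W}, $|[R]_m|\le\int_0^\pi R\,d\vartheta\ll M$ for all $m$, and
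$$
\langle|q-q_M|\rangle_u\ll M^{-A-1}\langle R\rangle_u\ll M^{-A}\{1+E_{4M}(u)\}\ll\varepsilon(y).
$$

The prime number theorem in short intervals, which follows from \cite{Hu} and the Vinogradov--Korobov region, gives
$$
\sum_{X<n\le X+Y}\Lambda(n)=Y+O\big(Y(\log X)^{-A}+X^{2/3}\log X\big)\qquad(0\le Y\le X).
$$
Since $T\le e^{y/16}$, it follows that $\langle1\rangle_u=1+O(y^{-A})$. Higher prime powers contribute $O(Te^{-u/2})$ to these averages, and no prime factor of $N$ is in range. Hence
$$
\sum_p\frac{g(p)\log p}p\,\tau(\log p-u)=\kappa+O(\varepsilon(y))\qquad(y\le u\le2y).
$$

We multiply by $V(u)$ and integrate. This proves the assertion with $V*\tau$ in place of $V$ on the left. Now $|V-V*\tau|(v)$ is at most the variation of $V$ on $[v-1/T,v+1/T]$. By the Brun--Titchmarsh inequality, $\sum(\log p)/p\ll1/T$ when $\log p$ runs over any interval of length $1/T$ in our range. So replacing $V*\tau$ by $V$ costs $O(T^{-1}\operatorname{Var}V)$, which is acceptable.
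\end{proof}

\section{Proof of Theorem \ref{thm1}}

We need a Selberg--Delange estimate like those of \cite{GK,BT}, but with a relative error that does not depend on the primes below $Q^c$. In the spirit of de Bruijn's treatment of friable integers \cite{dB}, we replace the primes beyond $e^y$ by a continuous density, and then let $y$ grow.

Put $u:=\log x$, $y_0:=c\log Q\le u$ and $J:=\lceil A\rceil$. We enlarge $c$ when necessary. Functions on $[0,\infty)$ are extended by $0$, and $\widehat s(z):=\int_0^\infty s(v)e^{-vz}dv$. Let
$$
w(v):=\delta^{-1}e^{-v}\quad\text{if }1-\delta<e^{-v}\le1,\qquad w(v):=0\quad\text{otherwise}.
$$
Then
\begin{equation}\label{target}
\frac{S_f^*(x;r)-S_f^*(x-h;r)}h=\sum_n\frac{g(n)}n\,w(u-\log n).
\end{equation}
We have $w(v)\le Qe^{-v}$ and $\widehat w(z)=\delta^{-1}\int_{1-\delta}^1t^z\,dt$. This is the last factor on the left of \eqref{coef}. It satisfies $\widehat w(0)=1$ and $|\widehat w(z)|\le2$ for $\re z\ge-\frac12$.

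\smallskip
\emph{Step 1: the continuous model.} For $\re z>0$ define
$$
\Omega(z):=\exp\bigg(\kappa\int_0^\infty\frac{1-\phi(v)}v\,e^{-vz}\,dv\bigg).
$$
Expanding the exponential gives $\Omega=1+\widehat\omega$, where $\omega\ge0$ is smooth and vanishes for $v\le1$. Also
$$
\frac{\Omega'}\Omega(z)=-\frac\kappa z+\kappa\widehat\phi(z)=-\frac{\kappa\widehat\psi(z)}z.
$$
Hence $\Omega_0(z):=z^\kappa\Omega(z)$ is entire and $\Omega_0(0)>0$. Two integrations by parts give $\log\Omega(z)\ll|z|^{-2}$ for $\re z>0$. Integrating $\Omega'/\Omega$ horizontally then shows that $\Omega(z)-1\ll|z|^{-2}$ for $\re z\ge-1$, $|\im z|\ge1$.

For a function $s(v)$, and for a series $\Psi(z)=\sum_{j\ge0}\Psi_jz^{j-\kappa}$, write
$$
\mathscr T_ys:=s(u)+\int_0^\infty s(u-yv)\omega(v)\,dv,
\qquad
\mathscr M[\Psi]:=\sum_{0\le j<J}\frac{\Psi_j\,u^{\kappa-1-j}}{\Gamma(\kappa-j)}.
$$

\begin{lemma}\label{Hankel}
Let $0<y\le u$. If $\int_0^\infty|s(v)|e^{v/y}dv\le B$ and $|s(u)|\le By^{-1}e^{-u/y}$, then
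$$
\mathscr T_ys=\mathscr M[\widehat s(z)\Omega(yz)]+O\big(By^{-\kappa}u^{\kappa-1}(y/u)^J\big).
$$
\end{lemma}

\begin{proof}
Replacing $s(v)$ by $ys(yv)$ and $u$ by $u/y$, we may suppose $y=1\le u$. The term $s(u)$ is negligible. The integral equals
$$
\frac1{2\pi i}\int_{(1)}\widehat s(z)\{\Omega(z)-1\}e^{uz}\,dz.
$$
Move the contour to the line $\re z=-\frac12$, together with a Hankel loop that starts at $-\frac12$ and circles $0$ with radius $1/(4u)$. The line contributes $O(Be^{-u/2})$. On the loop the term $-1$ contributes nothing, and
$$
\widehat s(z)\Omega_0(z)=\sum_{j<J}\Psi_jz^j+O(B|z|^J),\qquad\Psi_j\ll B.
$$
Hankel's formula for $1/\Gamma$ gives the main term, with error $O(Bu^{\kappa-1-J})$.
\end{proof}

\emph{Step 2: the deformation.} For $y\ge y_0$, let $g_y$ be the multiplicative function with $g_y(p^\nu):=\phi(y^{-1}\log p)g(p^\nu)$ for $\nu\ge1$. Set
\begin{gather*}
G_y(z):=\sum_n\frac{g_y(n)}{n^{1+z}},\qquad
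s_y(v):=\sum_n\frac{g_y(n)}n\,w(v-\log n),\\
H_y(z):=z^\kappa\,\widehat{s_y}(z)\Omega(yz)=y^{-\kappa}\,\widehat w(z)G_y(z)\Omega_0(yz).
\end{gather*}
Since $g_u(n)=g(n)$ for $n\le x$, the sum \eqref{target} equals $\mathscr T_us_u$. The Euler product of $G_y$ involves only $p\le e^{2y}$. By \eqref{Del} and Mertens' estimate,
\begin{equation}\label{G}
\log\frac{G_y(-1/y)}{G_y(0)}\le\sum_{p\le e^{2y}}\sum_{\nu\ge1}\frac{g(p^\nu)}{p^\nu}(p^{\nu/y}-1)\ll1.
\end{equation}

Let $X_p:=\sum_{\nu\ge1}g(p^\nu)p^{-\nu(1+z)}$. Applying $y\,\partial/\partial y$ to $\log\{G_y(z)\Omega(yz)\}$ gives
$$
\Delta_y(z):=\sum_p\frac{\log p}y\,\psi\Big(\frac{\log p}y\Big)\frac{X_p}{1+\phi(y^{-1}\log p)X_p}
-\frac\kappa y\int_0^\infty\psi\Big(\frac vy\Big)e^{-vz}\,dv.
$$
This is the Laplace transform of a signed measure. Let $e_y$ be the convolution of that measure with $w$, so that $\widehat{e_y}=\widehat w\Delta_y$. Then
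\begin{equation}\label{deriv}
y\frac\partial{\partial y}(\mathscr T_ys_y)=\mathscr T_ys_y^*,
\qquad
s_y^*(v):=\sum_n\frac{g_y(n)}n\,e_y(v-\log n).
\end{equation}
Indeed, $G_y(z)\Omega(yz)$ is the transform of the convolution exponential of a measure supported in $[\log2,\infty)$. On $[0,u]$ this exponential is a finite sum. It may therefore be differentiated in $y$ term by term and then convolved with $w$.

We claim that
\begin{equation}\label{ey}
e_y(v)\ll\varepsilon(y)y^{-1}e^{-2v/y}\qquad(v\ge0).
\end{equation}
Since $g(p^\nu)\le4^{r\nu}$, the coefficient of $p^{-\nu(1+z)}$ in the fraction containing $X_p$ is at most $2^{A\nu}$ in modulus. The terms with $\nu\ge2$ therefore contribute to $e_y(v)$ an amount
$$
\ll Qe^{-2v/y}\sum_{p\ge e^y}\sum_{\nu\ge2}(2^Ae^4/p)^\nu\ll e^{-y/2}e^{-2v/y}.
$$
What remains is the difference estimated in Lemma \ref{primes}, for $V(t):=y^{-1}\psi(t/y)w(v-t)$. Here $\int|V|\ll1/y$ and $\operatorname{Var}V\ll Q/y$, which proves \eqref{ey} for $v\le4y$. For $v>4y$ the trivial bound $Qe^{-v/2}\le e^{-y/2}e^{-2v/y}$ suffices.

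\smallskip
\emph{Step 3: the coefficients.} Write $H_y(z)=\sum_jb_j(y)z^j$. For $0\le j<A$ and $Y\ge y_0$,
\begin{equation}\label{int}
\int_Y^\infty\varepsilon(y)y^{j-1}\,dy\ll\varepsilon(Y)Y^j\ll Y^j.
\end{equation}
We have $b_0(y)>0$ and $yb_0'(y)/b_0(y)=\widehat{e_y}(0)\ll\varepsilon(y)$. So $b_0(y)$ has a limit $b_0>0$, and $b_0(y)\asymp b_0$ for all $y\ge y_0$. With \eqref{G}, this gives
\begin{equation}\label{size}
G_y(-1/y)\ll b_0y^\kappa.
\end{equation}
Consequently, for $|z|\le1/y$,
\begin{equation}\label{Hy}
H_y(z)\ll b_0,\qquad
y\frac\partial{\partial y}H_y(z)=y^{-\kappa}\,\widehat{e_y}(z)G_y(z)\Omega_0(yz)\ll b_0\varepsilon(y).
\end{equation}
Cauchy's inequality yields $b_j(y_0)\ll b_0y_0^j$ and $b_j'(y)\ll b_0\varepsilon(y)y^{j-1}$. By \eqref{int}, for $j<A$ the limit $b_j:=\lim_{y\to\infty}b_j(y)$ exists, and
\begin{equation}\label{bj}
b_j\ll b_0(\log Q)^j,\qquad b_j-b_j(u)\ll b_0\varepsilon(u)u^j.
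\end{equation}

These limits satisfy \eqref{coef}. To see this, let $z>0$ be small and $Y:=1/(2z)$. The left side of \eqref{coef} is $\lim_{y\to\infty}H_y(z)$. It equals $H_Y(z)\{1+O(\varepsilon(Y))\}$, because $\Delta_y(z)=\widehat{e_y}(z)/\widehat w(z)\ll\varepsilon(y)$. By \eqref{Hy},
$$
H_Y(z)-\sum_{j<J}b_j(Y)z^j\ll b_0z^J\bigg(y_0^J+\int_{y_0}^Y\varepsilon(y)y^{J-1}\,dy\bigg),
$$
and $\{b_j-b_j(Y)\}z^j\ll b_0\varepsilon(Y)$. All these errors are $o(z^{J-1})$, since $A>J-1$.

\smallskip
\emph{Step 4: the remainder.} For $y_0\le y\le u$ put
$$
\mathscr R(y):=\mathscr T_ys_y-\mathscr M[z^{-\kappa}H_y(z)].
$$
To bound $\mathscr R(y_0)$ we use Shiu's theorem \cite{Sh}, in the form given by Nair \& Tenenbaum (\cite{NaT}, Theorem 1). There is an absolute $\varepsilon_0>0$ such that every multiplicative function $F\ge0$ with $F(p^\nu)\le D^\nu$ and $F(n)\le Dn^{\varepsilon_0}$ satisfies
$$
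\sum_{X<n\le X+Y}F(n)\ll_D\frac Y{\log X}\sum_{n\le X}\frac{F(n)}n
\qquad(X\ge2,\ \sqrt X\le Y\le X).
$$
For large $c$ this applies to $F(n):=g_{y_0}(n)n^{1/y_0}$, with $D$ depending only on $r$. We use it once if $\delta\le\frac12$, and on dyadic intervals if $\delta>\frac12$. The result is
$$
s_{y_0}(u)\ll u^{-1}e^{-u/y_0}G_{y_0}(-1/y_0).
$$
Also $\int s_{y_0}(v)e^{v/y_0}dv\le2G_{y_0}(-1/y_0)$. By \eqref{size}, Lemma \ref{Hankel} applies to $s_{y_0}$ with $B\ll b_0y_0^\kappa$. By \eqref{ey} and \eqref{size}, it applies to $s_y^*$ with $B\ll b_0y^\kappa\varepsilon(y)$. In view of \eqref{deriv} and \eqref{Hy}, we obtain
$$
\mathscr R(y_0)\ll b_0u^{\kappa-1}(y_0/u)^J,\qquad
y\mathscr R'(y)\ll b_0u^{\kappa-1}\varepsilon(y)(y/u)^J.
$$
Therefore
$$
\frac{\mathscr R(u)}{b_0u^{\kappa-1}}\ll\Big(\frac{y_0}u\Big)^J+\frac{\{\log(Qu)\}^A}{u^J}\int_{y_0}^uy^{J-A-1}\,dy
\ll\mathscr E_r(x,Q).
$$
Together with \eqref{bj}, this shows that \eqref{target} equals
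$$
\sum_{0\le j<A}\frac{b_ju^{\kappa-1-j}}{\Gamma(\kappa-j)}+O\big(b_0u^{\kappa-1}\mathscr E_r(x,Q)\big),
$$
which is \eqref{main}. \qed

\section{Proof of Theorem \ref{thm2}}

We perturb the Sato--Tate law near $\vartheta=\pi/2$ on the scale $\log\log p/\log p$, and choose the angles at random. The plan of realizing a continuous model by a random Euler product comes from Diamond, Montgomery \& Vorhauer \cite{DMV}.

\smallskip
\emph{Step 1: the law.} Let $\eta>0$ be a small constant. For $m\ge2$ put $\ell_m:=m\log m$, $\eta_m:=(-1)^m\eta/m$ and
$$
\xi_m(u):=\sum_{j\ge1}\frac{(-1)^{j-1}\eta_m^j}j\cdot\frac u{\ell_m}\,\psi^{*j}\Big(\frac u{\ell_m}\Big),
$$
where $\psi^{*j}$ is the $j$th convolution power of the probability density $\psi$. Then
\begin{equation}\label{logB}
\int_0^\infty\xi_m(u)e^{-uz}\frac{du}u=\log\{1+\eta_m\widehat\psi(\ell_mz)\}\qquad(\re z>0).
\end{equation}
The $j$th term of $\xi_m(u)$ is $O((\eta/m)^j)$, and it vanishes unless $j\ell_m\le u\le2j\ell_m$. For given $j$ and $u$, this confines $m$ to an interval $[M,2M]$.

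It follows that the terms with $j\ge2$ contribute $O(\eta^2)$ to $\sum_m\xi_m(u)\chi_m(\vartheta)$. The terms with $j=1$ contribute $O(\eta)$, by partial summation. Indeed $m^{-1}(u/\ell_m)\psi(u/\ell_m)$ has variation $O(1/M)$ in $m$, while
$$
\sum_{0\le n\le m}(-1)^n\chi_n(\vartheta)=(-1)^m\frac{\sin(2m+2)\vartheta}{\sin2\vartheta}\ll m.
$$
So for small $\eta$ the measure $\{1+\sum_m\xi_m(\log p)\chi_m\}\,d\mu$ is a probability measure for every $p$. We choose the $\vartheta_p$ independently with these laws.

\smallskip
\emph{Step 2: proof of {\rm(i)}.} Let $U_n(\vartheta):=\sin((n+1)\vartheta)/\sin\vartheta$ for $n\ge1$. The expectation of $U_n(\vartheta_p)$ is $\xi_m(\log p)$ if $n=2m\ge4$, and $0$ otherwise. Hoeffding's inequality and the Borel--Cantelli lemma show that almost surely
\begin{equation}\label{random}
\sum_{p\le X}\{U_n(\vartheta_p)-\mathbb EU_n(\vartheta_p)\}p^{-it}\ll n\sqrt{X\log(nX(2+|t|))}
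\end{equation}
for all integers $n\ge1$, $X\ge2$ and all $t\in X^{-1}\mathbb Z$. The derivative of the sum in $t$ is $O(nX)$, so \eqref{random} extends to all real $t$. We fix angles for which it holds.

By the assumption on $\zeta(s)$, we have $\zeta'(s)/\zeta(s)+1/(s-1)\ll\log(2+|t|)$ for $\sigma\ge0.88$. Perron's formula then gives
\begin{equation}\label{qrh}
\sum_{p\le X}p^{-it}\log p=\int_1^Xv^{-it}\,dv+O\big(X^{8/9}\log(2+|t|)\big).
\end{equation}
The function $\xi_m(u)/u$ and its derivative are bounded uniformly in $m$. By partial summation from \eqref{qrh}, the difference
\begin{equation}\label{diff}
\sum_p\frac{\xi_m(\log p)}{p^s}-\int_0^\infty\xi_m(u)e^{-u(s-1)}\frac{du}u
\end{equation}
continues holomorphically to $\sigma>\frac9{10}$ and is $O(\log(2+|t|))$ there.

Higher prime powers contribute $O(n)$ to the logarithm of the $n$th Euler product in this half-plane. By \eqref{logB}, \eqref{random} and \eqref{diff}, that product is the exponential of a holomorphic function of size $O(n\log(n(2+|t|)))$, multiplied by $1+\eta_m\widehat\psi(\ell_m(s-1))$ when $n=2m\ge4$. The last factor is entire, and its modulus is at most $1+e^{\ell_m}$ for $\sigma>\frac9{10}$. This proves (i).

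\smallskip
\emph{Step 3: proof of {\rm(ii)}.} Below, $K_1,K_2,\dots$ are nonzero constants. We have
$$
\mathbb Eq(\vartheta_p)=\kappa+\Xi(\log p),\qquad\Xi(u):=\sum_{m\ge2}(\alpha_m-\alpha_{m+1})\xi_m(u).
$$
As $r$ is not an integer, \eqref{alpha} gives $\alpha_m-\alpha_{m+1}\sim K_1(-1)^mm^{-A}$. Let $M:=u/\log u\to\infty$. The terms with $j=1$ form a Riemann sum asymptotic to $\eta K_1M^{-A}\int v^A\psi(v)\,dv$. Those with $j\ge2$ have $m\ge M/(2j)$, and they contribute $\ll\sum_j\eta^j(j/M)^{A+1}$. Hence
\begin{equation}\label{Xi}
\Xi(u)\sim K_2\big(u^{-1}\log u\big)^A.
\end{equation}

Let $F(s):=\sum_n|\lambda(n)|^{2r}n^{-s}$. By \eqref{random} and Lemma \ref{approx} with $M=\lceil X^{1/8}\rceil$, the sum $\sum_{p\le X}\{q(\vartheta_p)-\mathbb Eq(\vartheta_p)\}$ is $O(X^{3/4}+X^{1-r/4})$. Combining this with \eqref{diff}, we get
$$
\mathscr F(z):=\frac{F(1+z)}{1+z}=z^{-\kappa}e^{I(z)}H(z),
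\qquad I(z):=\int_0^\infty\Xi(u)e^{-uz}\frac{du}u,
$$
where $H$ is holomorphic and nonzero near $0$.

Let $z\to0$ in the sector $|\arg z|\le\pi/4$, and write $\mathfrak l(z):=(\log(1/z))^{A+\iota_r}$. By \eqref{Xi}, the derivatives of $I$ of order $<J$ have limits, and $I^{(J)}(z)\sim K_3z^{A-J}\mathfrak l(z)$. Integrating $J$ times and exponentiating, we find a polynomial $P_0$ such that
$$
\mathscr F(z)=z^{-\kappa}\big\{P_0(z)+(K_4+o(1))z^A\mathfrak l(z)\big\}.
$$
By Cauchy's formula this may be differentiated $J$ times on the positive axis. The constant $K_4$ is then multiplied by $\prod_{0\le j<J}(A-\kappa-j)$, which is nonzero because $A-\kappa=2r-\theta_r$. Thus, for another polynomial $P_1$,
\begin{equation}\label{contra}
z^{\kappa+J}\mathscr F^{(J)}(z)=P_1(z)+(K_5+o(1))z^A\mathfrak l(z)\qquad(z\to0+).
\end{equation}
On the other hand,
$$
\mathscr F^{(J)}(z)=\int_0^\infty(-u)^Je^{-u(1+z)}\sum_{n\le e^u}|\lambda(n)|^{2r}\,du.
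$$
Since $J+\kappa-A>0$, an expansion as in (ii) would make the left side of \eqref{contra} equal to a polynomial plus $o(z^A\mathfrak l(z))$. But no polynomial is asymptotic to $K_5z^A\mathfrak l(z)$. This proves (ii). \qed

\section{Proof of Corollary \ref{cor}}

Take $h=x$ in Theorem \ref{thm1}, so that $Q=kN$, and let $X:=\log x/\log Q\ge3$. We have $a_j(\log x)^{-j}\ll X^{-j}$ and $\log(Q\log x)\ll\log Q\,\log X$. Hence
$$
\mathscr E_r(x,Q)\ll X^{-A}(\log X)^{A+1}\ll X^{-1},
$$
which proves the first formula.

The sum in the second formula equals
$$
\tfrac12S_f^*(x;\tfrac12)\pm\tfrac12\sum_{n\le x}\lambda_f(n),
$$
and the last sum is $O_f(x^{1/3})$ by Theorem 2 of \cite{Wu}. It remains to apply Theorem \ref{thm1} with $r=\frac12$, for which $A=2$, $\iota_r=1$ and $\theta_r=8/(3\pi)-1$. \qed

\begin{thebibliography}{99}

\bibitem{BGHT} T. Barnet-Lamb, D. Geraghty, M. Harris \& R. Taylor, \emph{A family of Calabi--Yau varieties and potential automorphy II}, Publ. Res. Inst. Math. Sci. 47 (2011), 29--98.

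\bibitem{BT} R. de la Bret\`eche \& G. Tenenbaum, \emph{Remarks on the Selberg--Delange method}, Acta Arith. 200 (2021), 349--369.

\bibitem{dB} N. G. de Bruijn, \emph{On the number of positive integers $\le x$ and free of prime factors $>y$}, Indag. Math. 13 (1951), 50--60.

\bibitem{CM} J. Cogdell \& P. Michel, \emph{On the complex moments of symmetric power $L$-functions at $s=1$}, Int. Math. Res. Not. (2004), 1561--1617.

\bibitem{De74} P. Deligne, \emph{La conjecture de Weil I}, Publ. Math. IH\'ES 43 (1974), 273--307.

\bibitem{De80} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem{DMV} H. G. Diamond, H. L. Montgomery \& U. Vorhauer, \emph{Beurling primes with large oscillation}, Math. Ann. 334 (2006), 1--36.

\bibitem{Ga} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. 11 (1970), 329--339.

\bibitem{GK} A. Granville \& D. Koukoulopoulos, \emph{Beyond the LSD method for the partial sums of multiplicative functions}, Ramanujan J. 49 (2019), 287--319.

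\bibitem{Hu} M. N. Huxley, \emph{On the difference between consecutive primes}, Invent. Math. 15 (1972), 164--170.

\bibitem{LLW} Y.-K. Lau, G. L\"u \& J. Wu, \emph{Integral power sums of Hecke eigenvalues}, Acta Arith. 150 (2011), 193--207.

\bibitem{LT} R. J. Lemke Oliver \& J. Thorner, \emph{Effective log-free zero density estimates for automorphic $L$-functions and the Sato--Tate conjecture}, Int. Math. Res. Not. (2019), 6988--7036.

\bibitem{Ma} A. P. Mangerel, \emph{Divisor-bounded multiplicative functions in short intervals}, arXiv:2108.11401.

\bibitem{Mo} H. L. Montgomery, \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}, CBMS 84, Amer. Math. Soc., 1994.

\bibitem{NaT} M. Nair \& G. Tenenbaum, \emph{Short sums of certain arithmetic functions}, Acta Math. 180 (1998), 119--144.

\bibitem{NT} J. Newton \& J. A. Thorne, \emph{Symmetric power functoriality for holomorphic modular forms I, II}, Publ. Math. IH\'ES 134 (2021), 1--116 and 117--152.

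\bibitem{OA} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\re s>7/8$}, preprint, 30 September 2026, github.com/openai/math.

\bibitem{Ra85} R. A. Rankin, \emph{Sums of powers of cusp form coefficients II}, Math. Ann. 272 (1985), 593--600.

\bibitem{Sh} P. Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. 313 (1980), 161--170.

\bibitem{TW} H. Tang \& J. Wu, \emph{Fourier coefficients of symmetric power $L$-functions}, J. Number Theory 167 (2016), 147--160.

\bibitem{Te07} G. Tenenbaum, \emph{Remarques sur les valeurs moyennes de fonctions multiplicatives}, Enseign. Math. 53 (2007), 155--178.

\bibitem{Th} J. Thorner, \emph{Effective forms of the Sato--Tate conjecture}, Res. Math. Sci. 8 (2021), Paper 4; arXiv:2002.10450.

\bibitem{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford Univ. Press, 1986.

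\bibitem{Wi} E. Wirsing, \emph{Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen}, Math. Ann. 143 (1961), 75--102.

\bibitem{Wu} J. Wu, \emph{Power sums of Hecke eigenvalues and application}, Acta Arith. 137 (2009), 333--344; arXiv:0806.4668.

\end{thebibliography}

\end{document}
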